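\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\title{An elementary proof of strong convergence\\ for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
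{\footnotesize We give a short proof of the theorem of Magee and Thomas that
the regular representation of a right-angled Artin group is a strong limit of
finite dimensional unitary representations. The theorem is reduced to the case
of free groups by a counting argument on trees and a cancellation argument on
words. No $C^*$-algebra theory or free probability is used.

We also prove the case of free groups directly, using the Gram--Schmidt
process. The only result quoted from the literature is that right-angled Artin
groups are residually finite.\par}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group, with left regular representation $\lambda_G$ on
$\ell^2(G)$, and let $\U(N)$ be the unitary group of $\C^N$. Representations
$\rho_i:G\to\U(N_i)$ are said to \emph{converge strongly} to $\lambda_G$ when
their operator norms satisfy
\[
\lim_{i\to\infty}\|\rho_i(z)\|=\|\lambda_G(z)\|
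\qquad\text{for every }z\in\C[G].
\]
The right-angled Artin group (RAAG) of a finite simple graph $\Gamma$ with
vertex set $V$ is
\[
G\Gamma\eqdf\langle\,V\mid vw=wv\text{ for every edge }\{v,w\}\text{ of }\Gamma\,\rangle .
\]
Our purpose is to give a simple proof of the main theorem of \cite{MT}.

\begin{thm}[Magee--Thomas]\label{thm:main}
Let $\Gamma$ be any finite simple graph. Then some sequence of finite
dimensional unitary representations of $G\Gamma$ converges strongly to
$\lambda_{G\Gamma}$.
\end{thm}

Because many groups virtually embed in RAAGs, the theorem has wide
consequences, for instance for spectral gaps on closed hyperbolic
three-manifolds; see \cite[\S1]{MT}. When $\Gamma$ has no edges, $G\Gamma$ is
free and the result is due to Haagerup and Thorbj\o rnsen \cite{HT}. We know of
three proofs of the general case.
\begin{itemize}
\item Magee and Thomas \cite{MT} use Gaussian matrices on overlapping tensor
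factors. They combine a random matrix theorem of Collins, Guionnet and Parraud
\cite{CGP}, a uniqueness theorem of Crisp and Laca \cite{CL} for Toeplitz
algebras, a combinatorial norm estimate, and functional calculus.
\item Chen, Garza-Vargas and van Handel \cite[\S9.4]{CGvH} prove strong
convergence of general tensor GUE models, using the polynomial method and a
central limit argument.
\item Gao, Kunnawalkam Elayavalli, Manzoor and Patchell \cite{GKMP} add one
vertex at a time, using finite quotients to approximate an amalgamated free
product. Their norm comparison rests on the gauge-invariant uniqueness theorem
for Toeplitz--Pimsner algebras, applied together with ultraproducts, Fell
absorption and exactness. The free case is taken as an input.
\end{itemize}
The last proof is the shortest of the three and the closest to ours. It also
covers more general graph products, which we do not treat. In related work,
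Gao, Kunnawalkam Elayavalli and Mj \cite{GKM} handle semidirect products by
means of exactness and Fell absorption, without Toeplitz--Pimsner algebras.

Here the work of all these operator algebraic tools is done by one elementary
inequality, Lemma \ref{lem:loc}. What we need about free groups is the
following form of a theorem of Collins and Male \cite{CM}. The exponential
rate is also known; see for example \cite{Austin}.

\begin{thm}\label{thm:free}
Let $F$ be the free group on a finite set $S$, and let $\pi_N:F\to\U(N)$ send
the elements of $S$ to independent Haar random unitaries. For every
$z\in\C[F]$ and $\kappa>0$ there are $C,\alpha>0$ such that for all $N$
\[
\Prob\big(\|\pi_N(z)\|>\|\lambda_F(z)\|+\kappa\big)\leq Ce^{-\alpha N}.
\]
In particular, there exist representations $\pi_N:F\to\U(N)$ with
\begin{equation}\label{eq:free}
\limsup_{N\to\infty}\|\pi_N(z)\|\leq\|\lambda_F(z)\|
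\qquad\text{for every }z\in\C[F].
\end{equation}
\end{thm}

A reader content to quote \eqref{eq:free} from \cite{HT} or \cite{CM} can stop
at the end of \S\ref{sec:main}. So that no difficulty is left in a citation, we
give a short proof of Theorem \ref{thm:free} in \S\ref{sec:free}, which is
independent of the other sections. The one result used without proof is
classical.

\begin{fact}[\cite{Green,HW}]\label{fact:rf}
$G\Gamma$ is residually finite: every finite subset of $G\Gamma$ maps
injectively to some finite quotient group.
\end{fact}

\subsection{The matrix model}\label{subsec:model}

Write $G\eqdf G\Gamma$ and assume $V\neq\emptyset$. Let $Q$ be a finite
quotient of $G$. We use the same symbol for an element of $G$ and its image in
$Q$. Let $F$ be the free group on symbols $\{x_q:q\in Q\}$, and let
$P\eqdf F^V$ be the direct product of one copy of $F$ for each vertex. For
$v\in V$ and $q\in Q$, let $c(v,q)\in P$ be the element whose $v$-coordinate is
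\[
x_{q^{-1}vq}
\]
and whose other coordinates are trivial. Let $v$ permute $Q\times P$ by
$(q,y)\mapsto(vq,c(v,q)y)$.

If $v$ and $w$ are adjacent, then $c(v,wq)=c(v,q)$ and $c(w,vq)=c(w,q)$, and
these two elements lie in different factors of $P$. So the permutations of $v$
and $w$ commute, and we obtain an action of $G$. It has the form
\begin{equation}\label{eq:action}
g(q,y)=(gq,\,c(g,q)y),\qquad\text{where}\quad c(gh,q)=c(g,hq)\,c(h,q).
\end{equation}
Note that $c(v^{-1},q)=c(v,v^{-1}q)^{-1}=c(v,q)^{-1}$.

Given a unitary representation $\sigma$ of $P$ on a Hilbert space
$\mathcal H$, \eqref{eq:action} shows that
\begin{equation}\label{eq:model}
\rho_{Q,\sigma}(g)(\delta_q\otimes\xi)\eqdf\delta_{gq}\otimes\sigma(c(g,q))\xi
\end{equation}
is a unitary representation of $G$ on $\ell^2(Q)\otimes\mathcal H$. This is our
model. Writing $E_{q',q}$ for the matrix units on $\ell^2(Q)$, we have for
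$z=\sum_gz(g)g\in\C[G]$
\begin{equation}\label{eq:zQ}
\rho_{Q,\sigma}(z)=\sigma(z_Q),\qquad
z_Q\eqdf\sum_{g\in G,\,q\in Q}z(g)E_{gq,q}\otimes c(g,q),
\end{equation}
with $\sigma$ applied to the second tensor factor.

\subsection{Overview of the proof}

The lower bound on norms can be read off from the factor $\ell^2(Q)$. For the
upper bound we take two limits, as in \cite{MT}, although the intermediate
object is different:
\[
\|\rho_{Q,\sigma}(z)\|\ \leq\ (1+\e)\|\lambda_P(z_Q)\|
\ \leq\ (1+\e)^2\|\lambda_G(z)\|.
\]
In the first inequality $Q$ is fixed and $\sigma$ approaches $\lambda_P$. In
the second, $Q$ approaches $G$.

Both come from the same observation (\S\ref{sec:loc}). The norm of a
convolution operator on a product of free groups is nearly attained on a ball
\emph{whose radius depends neither on the ranks of the groups nor on the size
of the matrix coefficients}. Independence of the coefficients lets us pass from
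free groups to their products (\S\ref{sec:first}). Independence of the ranks
lets us fix the radius before choosing $Q$. If $Q$ is then a deep enough
quotient, the compression of $\lambda_P(z_Q)$ to the ball is exactly a direct
sum of compressions of $\lambda_G(z)$ (\S\ref{sec:second}).

Several ideas here are borrowed. The use of finite quotients to reach free
groups is from \cite{GKMP}, and \eqref{eq:model} can be viewed as a variant of
their construction that treats all vertices at once. Lemma \ref{lem:loc} is an
instance of the operator norm localization property of Chen, Tessera, Wang and
Yu \cite{CTWY}, proved with the sets that are commonly used to show that trees
have property A. Proposition \ref{prop:first} is known, and is usually deduced
from exactness as in \cite[\S9]{HT}. Labelling letters by conjugates imitates
the reflection cocycle of a Coxeter group \cite[Ch.~IV, \S1]{Bourbaki}, and
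embeddings in products of trees were used for Coxeter groups by Dranishnikov
and Januszkiewicz \cite{DJ}.

The strategy of \S\ref{sec:free} is closest to that of Austin \cite{Austin}.
Extending work of Killip and Nenciu \cite{KN} on a single unitary, he studies
the orbit of a fixed vector through Gram determinants, compares it with the
regular representation, and obtains the Collins--Male theorem from a large
deviations theory. We replace that theory by an explicit coupling and Markov's
inequality.

\subsection{Notation}

We write $|g|$ for word length and $B_r=B_r(H)$ for the ball
$\{g\in H:|g|\leq r\}$. The generating set is $V$ for $G$, a basis for a free
group $F$, and the union of the bases of the factors for $F^k$. Free groups have
finite positive rank.

A \emph{matrix polynomial over $H$} is a finite sum $z=\sum_ga_g\otimes g$, where
$g\in H$ and the $a_g$ are square matrices of a common size. It has \emph{degree
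at most $r$} if it is supported in $B_r$. For a representation $\pi$ of $H$ we
put $\pi(z)\eqdf\sum_ga_g\otimes\pi(g)$. For $z\in\C[H]$ we put
$\|z\|_1\eqdf\sum_g|z(g)|$, so that $\|\pi(z)\|\leq\|z\|_1$ when $\pi$ is
unitary. The projection onto (vector valued) functions supported in a set $Y$ is
written $\one_Y$. We abbreviate `finite dimensional' to f.d.

\section{Localization on trees}\label{sec:loc}

\begin{lem}\label{lem:loc}
Given integers $k,r\geq1$ and $\e>0$, there is an integer $R=R(k,r,\e)\geq r$
with the following property. For every free group $F$ and every matrix
polynomial $z$ over $F^k$ of degree at most $r$,
\[
\|\lambda_{F^k}(z)\|\leq(1+\e)\,\|\one_{B_R}\lambda_{F^k}(z)\one_{B_R}\|.
\]
\end{lem}

\begin{proof}
Choose an integer $L\geq1$ with $(1+2r/L)^{k/2}\leq1+\e$, and put
$R\eqdf k(L+2r)$. Consider the Cayley tree of $F$, in which $x$ is joined to
$sx$ for each generator $s$. Fix an end of the tree, and let $\varphi(x)$ be the
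neighbor of $x$ in the direction of that end. For $y\in F$ let
\[
C_y\eqdf\bigcup_{r\leq j<L+r}\varphi^{-j}(y),\qquad
D_y\eqdf\bigcup_{0\leq j<L+2r}\varphi^{-j}(y).
\]
For $y\in F^k$, define $C_y$ and $D_y$ as the products of these sets over the
coordinates. Each point of $F^k$ lies in exactly $L^k$ of the sets $C_y$ and
exactly $(L+2r)^k$ of the sets $D_y$. In the tree, when $j\geq1$, the neighbors
of a point of $\varphi^{-j}(y)$ lie in $\varphi^{-(j\pm1)}(y)$. Hence
\[
B_rC_y\subset D_y\subset B_Ry\qquad(y\in F^k).
\]

Put $T\eqdf\lambda_{F^k}(z)$ and $M\eqdf\|\one_{B_R}T\one_{B_R}\|$. The first
inclusion gives $\one_{C_y}T=\one_{C_y}T\one_{D_y}$. Since $T$ commutes with
right translations, the second shows that this operator has norm at most $M$.
So for every vector $\xi$,
\[
L^k\|T\xi\|^2=\sum_y\|\one_{C_y}T\xi\|^2
\leq M^2\sum_y\|\one_{D_y}\xi\|^2=M^2(L+2r)^k\|\xi\|^2.\qedhere
\]
\end{proof}

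\section{First limit: products of free groups}\label{sec:first}

\begin{prop}\label{prop:first}
Let $F$ be a free group, $k\geq1$, and $Z$ a finite set of matrix polynomials
over $F^k$. For every $\e>0$ there is a f.d.\ unitary representation $\sigma$ of
$F^k$ such that
\[
\|\sigma(z)\|\leq(1+\e)\|\lambda_{F^k}(z)\|\qquad\text{for all }z\in Z.
\]
\end{prop}

\begin{proof}
Suppose $k=1$, and take $\pi_N$ as in \eqref{eq:free}. The norm of a block
matrix is at least the norm of each block and at most the sum of these norms.
So if $z$ has $n\times n$ coefficients,
\[
\limsup_N\|\pi_N(z)\|\leq n^2\|\lambda_F(z)\|.
\]
Applying this to $(z^*z)^m$, taking $2m$-th roots and letting $m\to\infty$
removes the factor $n^2$. Thus $\sigma=\pi_N$ works for large $N$.

For $k>1$ we use induction. Write $F^k=F\times K$ with $K=F^{k-1}$. Let
$r\geq1$ bound the degrees in $Z$, and let $R=R(1,r,\e)$. To each
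$z=\sum a_{x,y}\otimes(x,y)\in Z$ associate
\[
z'\eqdf\sum\big(a_{x,y}\otimes\one_{B_R}\lambda_F(x)\one_{B_R}\big)\otimes y .
\]
As $B_R(F)$ is finite, this is a matrix polynomial over $K$. Let $\tau$ be a
representation of $K$ given by the inductive hypothesis for the polynomials
$z'$. Then let $\pi$ be a representation of $F$ given by the case $k=1$ for the
polynomials $\sum(a_{x,y}\otimes\tau(y))\otimes x$. Using in turn the choice of
$\pi$, Lemma \ref{lem:loc}, and the choice of $\tau$, we get
\[
\|(\pi\otimes\tau)(z)\|\leq(1+\e)\|(\lambda_F\otimes\tau)(z)\|
\leq(1+\e)^2\|\tau(z')\|\leq(1+\e)^3\|\lambda_K(z')\|.
\]
Finally, $\lambda_K(z')$ is a compression of $\lambda_{F^k}(z)$. Since $\e$ was
arbitrary, this completes the induction.
\end{proof}

\section{Second limit: finite quotients}\label{sec:second}

We return to the notation of \S\ref{subsec:model}. This section proves the
following.

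\begin{prop}\label{prop:second}
For every $z\in\C[G]$ and $\e>0$ there is an $n$ such that
\[
\|\lambda_P(z_Q)\|\leq(1+\e)\|\lambda_G(z)\|
\]
for every finite quotient $G\to Q$ that is injective on $B_n(G)$.
\end{prop}

\subsection{No cancellation}

\begin{lem}\label{lem:length}
If $G\to Q$ is injective on $B_n(G)$, then $|c(g,q)|=|g|$ for all
$g\in B_n(G)$ and $q\in Q$.
\end{lem}

\begin{proof}
Let $g=s_m\cdots s_1$ be a shortest word for $g$, and put
$q_i\eqdf s_{i-1}\cdots s_1q$. By \eqref{eq:action},
\[
c(g,q)=c(s_m,q_m)\cdots c(s_1,q_1).
\]
The $v$-coordinate of this product is a word with one letter
$x_{q_i^{-1}vq_i}^{\pm1}$ for each $i$ such that $s_i=v^{\pm1}$. These words
have $m$ letters in total, so it is enough to show that each is reduced.

Suppose the letters coming from positions $i<j$ are mutually inverse. Then
$s_j=s_i^{-1}$ and $q_i^{-1}vq_i=q_j^{-1}vq_j$. With
$u\eqdf s_{j-1}\cdots s_{i+1}$, the second equation says that
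$q_jq_i^{-1}=us_i$ commutes with $v$ in $Q$. Hence so does $u$, and
$s_jus_i=u$ in $Q$. Both sides lie in $B_n(G)$, so they are equal in $G$. This
shortens the word for $g$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}

\begin{proof}
Let $z$ have degree at most $r$, where $r\geq1$. Put $R\eqdf R(|V|,r,\e)$ and
$n\eqdf5R$, and let $G\to Q$ be injective on $B_n(G)$. The operator
$T\eqdf\lambda_P(z_Q)$ acts on $\ell^2(Q\times P)$ by
\[
T\delta_\omega=\sum_gz(g)\delta_{g\omega}.
\]
By Lemma \ref{lem:length}, $z_Q$ has degree at most $r$. So by Lemma
\ref{lem:loc} it suffices to prove
\[
\|\one_YT\one_Y\|\leq\|\lambda_G(z)\|,\qquad Y\eqdf Q\times B_R(P).
\]

For $\omega\in Y$ and $|g|\leq5R$, Lemma \ref{lem:length} and
\eqref{eq:action} give
\begin{align}
g\omega\in Y&\ \Longrightarrow\ |g|\leq2R,\label{eq:gap}\\
g\omega=\omega&\ \Longrightarrow\ g=1.\label{eq:nofix}
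\end{align}
Call $\omega,\omega'\in Y$ equivalent if $\omega'\in B_{2R}(G)\omega$. This
relation is reflexive and symmetric, and it is transitive by \eqref{eq:gap}.
Since $r\leq R$, the matrix $\one_YT\one_Y$ is block diagonal, with one block
for each equivalence class.

Each class has the form $A\omega$ with $A\subset B_{2R}(G)$ and $\omega\in Y$.
For $a,b\in A$ and $g\in B_r(G)$ we have $|b^{-1}ga|\leq5R$, so by
\eqref{eq:nofix}
\[
ga\omega=b\omega\iff ga=b.
\]
Therefore $a\mapsto a\omega$ is a bijection from $A$ to the class, and it
identifies the corresponding block with $\one_A\lambda_G(z)\one_A$. So every
block has norm at most $\|\lambda_G(z)\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Let $z_1,z_2,\ldots$ be $\|\cdot\|_1$-dense in $\C[G]$. For each $i$, Fact
\ref{fact:rf} provides a finite quotient $G\to Q_i$ that is injective on
$B_i(G)$ and for which the conclusion of Proposition \ref{prop:second} holds for
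$z_1,\ldots,z_i$ with $\e=1/i$. Apply Proposition \ref{prop:first} to
$(z_1)_{Q_i},\ldots,(z_i)_{Q_i}$ with $\e=1/i$ to obtain $\sigma_i$. Then
$\rho_i\eqdf\rho_{Q_i,\sigma_i}$ is a f.d.\ unitary representation of $G$, and
by \eqref{eq:zQ}
\[
\|\rho_i(z_j)\|\leq(1+1/i)^2\|\lambda_G(z_j)\|\qquad(j\leq i).
\]
By density, $\limsup_i\|\rho_i(z)\|\leq\|\lambda_G(z)\|$ for all $z\in\C[G]$.

For the lower bound, take a unit vector $\zeta_i=\delta_1\otimes\xi_i$. By
\eqref{eq:model}, the vectors $\rho_i(g)\zeta_i$ with $g\in B_i(G)$ are
orthonormal. So for fixed $z,f\in\C[G]$ and all large $i$,
\[
\|\rho_i(f)\zeta_i\|=\|f\|_2,\qquad
\|\rho_i(z)\rho_i(f)\zeta_i\|=\|zf\|_2=\|\lambda_G(z)f\|_2 .
\]
As $\C[G]$ is dense in $\ell^2(G)$, this gives
$\liminf_i\|\rho_i(z)\|\geq\|\lambda_G(z)\|$.
\end{proof}

\begin{rem}
The $\rho_i$ are built from representations of free groups using only tensor
products and the block monomial matrices \eqref{eq:model}. Both operations
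preserve finiteness of the image. By Bordenave and Collins \cite{BC}, the
representations in \eqref{eq:free} can be chosen with finite images. With that
input the $\rho_i$ have finite images too, which recovers the strengthening of
Theorem \ref{thm:main} proved in \cite{GKMP}.
\end{rem}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

The proof compares two exponential rates. Seen from a random vector $\xi$, and
for any fixed number of steps, $\pi_N$ is close to $\lambda_F$ except with
exponentially small probability. The exponential rate does not depend on the
number of steps. On the other hand, $\xi$ has a small fixed overlap with a top
eigenvector of $\pi_N(z)$ with a much larger probability. In that case an
outlying eigenvalue would be seen from $\xi$ after a bounded number of steps.

\subsection{Random unit vectors}

Let $\gamma$ be uniform on the unit sphere of $\C^N$. Writing $\gamma$ as a
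normalized Gaussian vector shows that its squared distance to a fixed subspace
$W$ of dimension $j$, $1\leq j<N$, has the $\mathrm{Beta}(N-j,j)$ law, with
density proportional to $t^{N-j-1}(1-t)^{j-1}$ on $[0,1]$. Hence, for a fixed
unit vector $u$ and $0<\eta<1$,
\begin{equation}\label{eq:overlap}
\Prob\big(|\langle\gamma,u\rangle|^2\geq\eta\big)=(1-\eta)^{N-1},
\end{equation}
and for $N\geq4j$,
\begin{equation}\label{eq:moment}
\E\big[\dist(\gamma,W)^{-N}\big]=\prod_{i=1}^j\frac{N-i}{N/2-i}\leq3^j.
\end{equation}
Below, `orthonormalization' always means the Gram--Schmidt process.

\begin{lem}\label{lem:gs}
Take $n$ independent uniform unit vectors in $\C^N$, where $N\geq4n$, and let
$\e>0$. Outside an event of probability at most $3^{n^2}e^{-\e^2N/2}$, the
following holds. If $w_1,\ldots,w_l$ are distinct members of the family, listed
in any order, and $w_1',\ldots,w_l'$ is their orthonormalization, then
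\[
\Big\|\sum_if_i(w_i-w_i')\Big\|\leq\e\|f\|\qquad\text{for all }f\in\C^l.
\]
\end{lem}

\begin{proof}
The vectors are almost surely linearly independent. Let $\Delta$ be the
determinant of their Gram matrix. For any ordering $w_1,\ldots,w_n$ of the whole
family,
\[
\Delta=\prod_it_i^2,\qquad
t_i\eqdf\dist\big(w_i,\spn(w_1,\ldots,w_{i-1})\big)=\langle w_i,w_i'\rangle .
\]
Using one fixed ordering and conditioning successively, \eqref{eq:moment} gives
$\E[\Delta^{-N/2}]\leq3^{n^2}$. By Markov's inequality, $\Delta\geq e^{-\e^2}$
outside an event of the stated probability. When this holds, extend the given
list to an ordering of the whole family. Then
\[
\sum_i\|w_i-w_i'\|^2=\sum_i2(1-t_i)\leq-\sum_i\log t_i^2=-\log\Delta\leq\e^2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A coupling with the regular representation}

From now on $\lambda=\lambda_F$ and all balls are in $F$.

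\begin{lem}\label{lem:coupling}
Let $m\geq1$, $n\eqdf|B_m|$, $N\geq4n$ and $\e>0$. One can construct $\pi_N$
jointly with a random isometry $J:\ell^2(B_m)\to\C^N$ so that:
\begin{enumerate}
\item[(i)] $J\delta_1$ is uniform on the unit sphere and independent of $\pi_N$;
\item[(ii)] $\pi_N(s)J\ell^2(B_j)\subset J\ell^2(B_{j+1})$ for all
$s\in S\cup S^{-1}$ and $0\leq j<m$;
\item[(iii)] outside an event of probability at most $3^{n^2}e^{-\e^2N/2}$,
\[
\|\pi_N(s)Jf-J\lambda(s)f\|\leq4\e\|f\|
\qquad\text{for all }s\in S\cup S^{-1},\ f\in\ell^2(B_{m-1}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Order $B_m$ so that word length is nondecreasing. Take independent uniform unit
vectors $(\gamma_g)_{g\in B_m}$ and let $(J\delta_g)_{g\in B_m}$ be their
orthonormalization.

For $s\in S$, an \emph{$s$-edge} is a pair $(h,sh)$ of elements of $B_m$. Since
the Cayley graph is a tree, each $g\neq1$ in $B_m$ is the later endpoint of
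exactly one edge. Order the edges by their later endpoints. For each $s\in S$,
list the $s$-edges in this order as $(h_1,sh_1),(h_2,sh_2),\ldots$, and let
\begin{align*}
a_1,a_2,\ldots&\quad\text{be the orthonormalization of}\quad
\gamma_{h_1},\gamma_{h_2},\ldots,\\
b_1,b_2,\ldots&\quad\text{be the orthonormalization of}\quad
\gamma_{sh_1},\gamma_{sh_2},\ldots.
\end{align*}
We suppress the dependence of $h_i,a_i,b_i$ on $s$. To the edge $(h_i,sh_i)$
attach the constraint $U_sa_i=b_i$. The tuples $(U_s)\in\U(N)^S$ that satisfy
any given set of these constraints form a coset of a compact subgroup, and so
carry a uniform probability measure. Given all the $\gamma_g$, choose $(U_s)$
uniformly subject to all the constraints, and put $\pi_N(s)\eqdf U_s$.

\emph{Proof of (i), and that $\pi_N$ has the right law.} For $g\in B_m$, let
$\mu_g$ be the uniform measure subject only to the constraints of edges whose
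later endpoint is at most $g$. It depends only on the $\gamma_h$ with $h\leq g$,
and $\mu_1$ is Haar measure. Let $g\neq1$, let $g^-$ be the element just before
it in the order, and let $(h_i,sh_i)$ be the edge with later endpoint $g$. Fix
the vectors $\gamma_h$ with $h<g$.

If $g=sh_i$, then $a_1,\ldots,a_i$ and $b_1,\ldots,b_{i-1}$ are now determined,
while $b_i$ is uniform on the unit sphere of $\{b_1,\ldots,b_{i-1}\}^\perp$.
This is also the law of $U_sa_i$ under $\mu_{g^-}$, and conditioning
$\mu_{g^-}$ on $U_sa_i=b_i$ gives $\mu_g$. Hence the average of $\mu_g$ over
$\gamma_g$ is $\mu_{g^-}$. If $g=h_i$, the same argument applies to $U_s^{-1}$
with the roles of $a$ and $b$ exchanged.

Integrating out the vectors one at a time, from the last to the second, we find
that the law of $(U_s)$ given $\gamma_1=J\delta_1$ is Haar measure.

\emph{Proof of (ii).} We have $J\ell^2(B_j)=\spn\{\gamma_g:g\in B_j\}$. For
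$s\in S$, the $s$-edges inside $B_{j+1}$ form an initial segment $i\leq l$ of the
list. So $U_s$ maps $\spn\{\gamma_{h_i}:i\leq l\}$ onto
$\spn\{\gamma_{sh_i}:i\leq l\}$. Both spaces contain $J\ell^2(B_j)$ and are
contained in $J\ell^2(B_{j+1})$. This gives (ii) for $s$ and for $s^{-1}$.

\emph{Proof of (iii).} Assume the conclusion of Lemma \ref{lem:gs} for the
family $(\gamma_g)$. Let $s\in S$. Any $f\in\ell^2(B_{m-1})$ can be written as
$\sum f_i\delta_{h_i}$. Then $Jf$ and $\sum f_ia_i$ are both within $\e\|f\|$ of
$\sum f_i\gamma_{h_i}$. Likewise $J\lambda(s)f$ and $\sum f_ib_i$ are both
within $\e\|f\|$ of $\sum f_i\gamma_{sh_i}$. Since
$U_s\sum f_ia_i=\sum f_ib_i$, the estimate follows. For $s^{-1}$, write
$f=\sum f_i\delta_{sh_i}$ and exchange the roles of $a$ and $b$.
\end{proof}

\subsection{Excluding outliers}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Replacing $z$ by $z^*z$, we may assume that $z=z^*$. Let $z$ have degree at most
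$r$, where $r\geq1$, and put
\[
\theta\eqdf\|\lambda(z)\|+\kappa/2,\qquad\Theta\eqdf\|\lambda(z)\|+\kappa .
\]
Choose $\e>0$, then $\eta$, then an integer $p\geq1$, so that
\[
4r\e\|z\|_1\leq\kappa/2,\qquad1-\eta=e^{-\e^2/4},\qquad
\sqrt\eta\,\Theta^p>\theta^p .
\]
Put $m\eqdf pr$ and $n\eqdf|B_m|$. None of these numbers depends on $N$. For
$N\geq4n$ apply Lemma \ref{lem:coupling}, and write $X\eqdf\pi_N(z)$ and
$\xi\eqdf J\delta_1$.

Suppose the estimate in (iii) holds. For $f\in\ell^2(B_{m-r})$ and $|g|\leq r$,
applying it once for each letter of $g$ gives
$\|\pi_N(g)Jf-J\lambda(g)f\|\leq4r\e\|f\|$. Therefore
\[
\|XJf\|\leq\|\lambda(z)f\|+4r\e\|z\|_1\|f\|\leq\theta\|Jf\|.
\]
By (ii), the vectors $\xi,X\xi,\ldots,X^{p-1}\xi$ all lie in $J\ell^2(B_{m-r})$.
Hence $\|X^p\xi\|\leq\theta^p$. We have shown that
\begin{equation}\label{eq:upper}
\Prob\big(\|X^p\xi\|>\theta^p\big)\leq3^{n^2}e^{-\e^2N/2}.
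\end{equation}

Now condition on $\pi_N$ and suppose that $\|X\|>\Theta$. As $X$ is Hermitian, it
has a unit eigenvector $u$ whose eigenvalue has modulus $\|X\|$, and
$\|X^p\xi\|\geq\Theta^p|\langle\xi,u\rangle|$. By (i), \eqref{eq:overlap} and the
choice of $p$, this exceeds $\theta^p$ with conditional probability at least
$(1-\eta)^{N-1}\geq e^{-\e^2N/4}$. Thus
\begin{equation}\label{eq:lower}
\Prob\big(\|X^p\xi\|>\theta^p\big)\geq e^{-\e^2N/4}\,\Prob\big(\|X\|>\Theta\big).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} gives
\[
\Prob\big(\|X\|>\Theta\big)\leq3^{n^2}e^{-\e^2N/4}\qquad(N\geq4n).
\]
Enlarging the constant covers the remaining $N$.

Finally, by the Borel--Cantelli lemma, almost every sequence $(\pi_N)$ satisfies
the inequality in \eqref{eq:free} for all $z$ in a countable
$\|\cdot\|_1$-dense subset of $\C[F]$, and hence for all $z\in\C[F]$.
\end{proof}

\end{document}
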